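\documentclass[prd,11pt,tightenlines,nofootinbib]{revtex4}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tj}{\widehat{\{20j\}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The 20j Symbol at Large Spin: Vector Geometries, Caustics and Tunnelling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freidel and Hnybida showed that the action of the 20j symbol at a real stationary point generalizes the Regge action to twisted geometries. We prove asymptotic formulas for the symbol itself. Given any five nondegenerate tetrahedra, scaled by $\lambda$, the symbol is either exponentially small or of exact order $\lambda^{-19/4}$, $\lambda^{-55/12}$ or $\lambda^{-9/2}$. We identify these cases geometrically and find the leading term of each power law, with a closed formula for the amplitude of the first. For every Lorentzian 4-simplex of type 1--4 we prove that the exponent of decay is the Lorentzian Regge action, and we show that this is false for type 2--3. For generic labels the symbol either vanishes or is asymptotic to an integer combination of complex stationary points of the twisted action.
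\end{abstract}

\maketitle

\section{Introduction}

The formula of Ponzano and Regge \cite{PR,Roberts} says much more than that the Regge action is a stationary value. It gives the amplitude of the oscillation of the 6j symbol. It is completed by an Airy formula for flat tetrahedra and by an exponential decay for Lorentzian ones, which has been interpreted as the tunnelling of a quantum geometry \cite{DHRV}. In four dimensions much less is known.

Freidel and Hnybida \cite{FH,Hnybida} introduced a discrete and coherent basis of SU(2) intertwiners and contracted five of its elements into a 20j symbol. The twenty labels describe five tetrahedra whose shared faces agree in area but not necessarily in shape, that is, a twisted geometry \cite{FS}. Their main asymptotic result evaluates the action at a real stationary point and writes it as a generalized Regge action. It does not say for which labels such a point exists, how large the symbol is, or what happens for the other labels.

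The closest further results concern the 15j symbol contracted with the coherent intertwiners of \cite{LS}. Barrett, Fairbairn and Hellmann \cite{BFH}, building on \cite{BS,BDFGH}, showed that its real stationary points are the vector geometries, and counted them. The Hessian was evaluated and tested numerically in \cite{DFSS}, and the nondegeneracy of spin foam Hessians at nondegenerate 4-simplices was studied in \cite{KS}. For flat 4-simplices, \cite{BFH} states the ordinary stationary phase formula, but we will see that the stationary point is degenerate there. For Lorentzian 4-simplices it gives decay faster than any power, and exponential decay was observed numerically in \cite{ASS}. For trivalent graphs see \cite{GV,CM}, and \cite{HL} for the caustics of the 9j symbol.

In this paper we prove asymptotic formulas for the normalized 20j symbol when its labels are scaled by $\lambda$. The outcome is summarized in the following table, where $S_L$ is the Lorentzian Regge action.
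\begin{center}
\begin{tabular}{l|c|l}
labels & dimension & leading behaviour\\ \hline
vector geometry, not a 4-simplex & 15 & $\lambda^{-19/4}$, one cosine\\
Euclidean 4-simplex & 10 & $\lambda^{-19/4}$, two cosines\\
flat 4-simplex, not inscribed in a sphere & 9 & $\lambda^{-55/12}$\\
flat 4-simplex inscribed in a sphere & 8 & $\lambda^{-9/2}$\\
Lorentzian 4-simplex of type 1--4 & 10 & $\lambda^{-19/4}e^{-S_L(j+1/2)}$\\
generic & 20 & $\lambda^{-19/4}e^{-\lambda\rho}$, or zero
\end{tabular}
\end{center}
The first four lines exhaust the twisted geometries which are not exponentially suppressed, and no hypothesis on the Hessian is needed. The fifth holds for arbitrarily large boosts. It is natural to expect the same exponent for all Lorentzian simplices, and we disprove this. In the last line $-\rho$ is the real part of the twisted action at a complex stationary point. We identify the contributing points near the first, second and fifth families, but not everywhere.

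We begin by writing the symbol as an integral over ten spheres and analysing its stationary equations. We then classify the vector geometries by means of area metrics. The next three sections treat the power laws, the Lorentzian simplices and the generic labels. The evaluation of the Hessian and a Morse theory argument are placed in the appendices.

\section{The 20j Symbol}

For spinors $z=(\alpha,\beta)^t$ and $z'$ we write $[z|z'\ra=\det(z,z')$ and $\check z=(-\bar\beta,\bar\alpha)^t$. The tetrahedra are numbered $a=0,\dots,4$. A labelling consists of numbers $k^a_{bc}=k^a_{cb}$, with $a,b,c$ distinct, such that
\be
A_{ab}\equiv\sum_{c}k^a_{bc}
\ee
is symmetric in $a,b$. We put $J_a=\sum_{b<c}k^a_{bc}=\frac12\sum_bA_{ab}$. The labellings form a vector space $\Lambda$ of dimension 20. For positive integer labels the spins are $j_{ab}=A_{ab}/2$, and the normalized symbol of \cite{FH} is
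\be\label{def}
\tj_k=\prod_a\left(\frac{\prod_{b<c}k^a_{bc}!}{(J_a+1)!}\right)^{1/2}
\int\prod_{a<b}\frac{e^{-\la z_{ab}|z_{ab}\ra}\,\rd^4z_{ab}}{\pi^2}\;
\prod_{a,\,b<c}\frac{[z_{ab}|z_{ac}\ra^{k^a_{bc}}}{k^a_{bc}!},
\ee
where $z_{ba}=\check z_{ab}$ for $a<b$. Other orientations of the edges change only the sign.

\subsection{Integral Representation}

Let $n_{ab}=-n_{ba}\in S^2$ be the direction of $z_{ab}$, and let $\rd n$ be the invariant probability measure on $(S^2)^{10}$. The radial integrals in (\ref{def}) give factors $(A_{ab}+1)!$. With unit spinors and $s^a_{bc}=(J_ak^a_{bc}/A_{ab}A_{ac})^{1/2}$ we obtain
\be\label{exact}
\tj_k=N(k)\int\rd n\prod_{a,\,b<c}\left(\frac{[z_{ab}|z_{ac}\ra}{s^a_{bc}}\right)^{k^a_{bc}},
\ee
\be
N(k)=\prod_{a<b}\frac{(A_{ab}+1)!}{A_{ab}^{A_{ab}}}\;
\prod_a\left(\frac{J_a^{J_a}}{(J_a+1)!}\prod_{b<c}\frac{(k^a_{bc})^{k^a_{bc}}}{k^a_{bc}!}\right)^{1/2}.
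\ee

The labels of a 4-simplex need not be commensurable. We therefore fix a positive \emph{real} labelling $\kappa$ and a constant $R$, and let $k$ be any integer labelling with
\be\label{tube}
|k-\lambda\kappa|\le R,\qquad\lambda\to\infty.
\ee
All error terms are uniform in such $k$. From now on $A_{ab}$, $J_a$ and $s^a_{bc}$ are computed from $\kappa$, while $j_{ab}$ are the spins of $k$.

The function $k\mapsto\sum k\ln s(k)$ is homogeneous of degree one and has gradient $\ln s(k)$. Replacing $s(k)$ by $s(\kappa)$ in (\ref{exact}) thus costs a factor $1+O(1/\lambda)$, and Stirling's formula gives
\be\label{int}
\tj_k=\nu\left(\frac{\lambda}{2\pi}\right)^{15/4}\big(1+O(\lambda^{-1})\big)\int\rd n\,e^{S_k},
\qquad S_k=\sum_{a,\,b<c}k^a_{bc}\ln\frac{[z_{ab}|z_{ac}\ra}{s^a_{bc}},
\ee
where $\nu=\prod_{a<b}A_{ab}^{3/2}\prod_aJ_a^{-3/4}\prod_{a,\,b<c}(\kappa^a_{bc})^{-1/4}$. Locally $S_k=\lambda S_\kappa+S_{k-\lambda\kappa}$, and the last term is treated as part of the amplitude. For a suitable constant $\lambda_0$ the entries of $k-(\lambda-\lambda_0)\kappa$ are bounded and positive. Hence $|e^{S_k}|\le\mathrm{const}\cdot e^{(\lambda-\lambda_0)\re S_\kappa}$, even near the zeros of the brackets, and the integral localizes at the maxima of $\re S_\kappa$.

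\subsection{A Uniform Bound}

Put $p_{ab}=A_{ab}n_{ab}$ and define
\be
C_a=\sum_bp_{ab},\qquad\kappa^a_{bc}(n)=\frac{A_{ab}A_{ac}-p_{ab}\cdot p_{ac}}{2J_a}.
\ee
When a single vertex is considered we drop the index $a$ and number its legs $1,\dots,4$ in increasing order.

\begin{lemma}\label{bound}
For any four unit spinors,
\be\label{vertexbound}
\sum_{b<c}\kappa_{bc}\ln\frac{|[z_b|z_c\ra|}{s_{bc}}\le
-\frac12\sum_{b<c}\left(\sqrt{\kappa_{bc}}-\sqrt{\kappa_{bc}(n)}\right)^2-\frac{|C|^2}{8J}.
\ee
The left side vanishes if and only if $\kappa(n)=\kappa$, and then $C=0$.
\end{lemma}
\begin{proof}
Since $2|[z_b|z_c\ra|^2=1-n_b\cdot n_c$, the left side is $\sum\kappa\ln\sqrt{\kappa(n)/\kappa}$, which is at most $\sum(\sqrt{\kappa\,\kappa(n)}-\kappa)$. Now use $\sum\kappa=J$ and $\sum\kappa(n)=J-|C|^2/4J$.
\end{proof}

Let $-U_\kappa(n)$ be the sum of the right sides of (\ref{vertexbound}) over the five vertices, so that $\re S_\kappa\le-U_\kappa$. Applied to (\ref{exact}), the lemma gives $|\tj_k|\le N(k)\,e^{-\min U_k}$ for all positive integer labels.

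\subsection{Complex Stationary Points}

Let $Y$ be the space of twenty points $z_{ab}\in\C P^1$ with $z_{ab}\ne z_{ba}$. We represent them by spinors with $[z_{ab}|z_{ba}\ra=1$ for $a<b$, and set $\tilde z_{ab}=\pm z_{ba}$ with the sign for which $[z_{ab}|\tilde z_{ab}\ra=1$. The projector onto $z_{ab}$ along $z_{ba}$ has the form $\frac12(1+n_{ab}\cdot\vec\sigma)$, where $\vec\sigma$ are the Pauli matrices. This defines complex unit vectors $n_{ab}=-n_{ba}$ and exhibits $Y$ as the complexification of $(S^2)^{10}$.

The variations $z_{ab}+w_{ab}\tilde z_{ab}$ give twenty local coordinates. The measure $\rd n$ extends to a holomorphic form, equal to $\pm\prod_{a<b}\rd w_{ab}\wedge\rd w_{ba}/2\pi i$ at $w=0$. Both this form and $e^{S_k}$ are holomorphic on $Y$ and $\SL(2,\C)$ invariant. We denote by $Y^\circ$ the subset where none of the thirty brackets $[z_{ab}|z_{ac}\ra$ vanishes. At one vertex the derivatives $\partial S_\kappa/\partial w_b$ are
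\be
\theta_b=\sum_{c\ne b}\kappa_{bc}\frac{[\tilde z_b|z_c\ra}{[z_b|z_c\ra}.
\ee
Abbreviating $[bc]=[z_b|z_c\ra$, we put
\be
e_2=[12][34],\quad e_3=[13][42],\quad e_4=[14][23],\qquad
\chi=e_4\,\delta_{13}-e_3\,\delta_{14},
\ee
where $\delta=\kappa-\kappa(n)$. The Pl\"ucker relation reads $e_2+e_3+e_4=0$.

\begin{lemma}\label{stat}
Allow complex labels with $A_b,J\ne0$. On $Y^\circ$ the equations $\theta_1=\dots=\theta_4=0$ are equivalent to $C=0$, $\chi=0$. Near a solution $(C,\chi)=M\theta$, where $M$ is holomorphic and $|\det M|=4\prod_{b<c}|[bc]|$.
\end{lemma}
\begin{proof}
We have $\vec\sigma z_b=n_bz_b+[z_b|\vec\sigma|z_b\ra\tilde z_b$. The invariance of the brackets therefore gives
\be\label{Ctheta}
C=-\sum_b\theta_b\,[z_b|\vec\sigma|z_b\ra,\qquad
[z|\vec\sigma|z\ra=\big(\alpha^2-\beta^2,\;i(\alpha^2+\beta^2),\;-2\alpha\beta\big).
\ee
By Vandermonde's formula the first three of these vectors have determinant $\pm4i[12][13][23]$.

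Suppose that $C=0$. The projectors $P_c=[\,\cdot\,|\tilde z_c\ra z_c$ then satisfy $\sum_cA_cP_c=J$. Since $J\kappa_{bc}(n)=A_bA_c[z_b|z_c\ra[\tilde z_b|\tilde z_c\ra$, replacing $\kappa$ by $\kappa(n)$ in $\theta_b$ gives $A_bJ^{-1}[\tilde z_b|\sum_cA_cP_c|\tilde z_b\ra=0$. Hence $\theta$ may be computed with $\delta$ in place of $\kappa$. The row sums of $\delta$ vanish, so $\delta_{12}=\delta_{34}$, $\delta_{13}=\delta_{24}$ and $\delta_{14}=\delta_{23}$, and these three numbers add up to zero. Thus
\be
\sum_b\theta_b\,\rd w_b=\sum_{b=2}^4\delta_{1b}\,\rd\ln e_b=\chi\,\frac{e_2\rd e_3-e_3\rd e_2}{e_2e_3e_4},
\qquad\theta_4=\pm\frac{\chi}{[14][24][34]}.
\ee
Together with (\ref{Ctheta}) this proves the equivalence. The four points $z_b$ are distinct, so the $n_b$ are not all parallel and $\rd C$ has rank three. The function $\chi\mp[14][24][34]\theta_4$ vanishes where $C=0$, so it is locally a holomorphic combination of the components of $C$. This gives $M$ and its determinant.
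\end{proof}

We call a solution of $C_a=0$, $\kappa(n)=\kappa$ a \emph{vector geometry} for $\kappa$. It is understood to be real unless we say otherwise. By the two lemmas, the vector geometries are exactly the real points where $\re S_\kappa=0$, and every real or complex vector geometry is stationary. The next lemma rules out cancellations between stationary points.

\begin{lemma}\label{sharp}
Let $z_1,\dots,z_r\in Y^\circ$ be stationary points of $S_\kappa$ in different $\SL(2,\C)$ orbits, with $\re S_\kappa(z_i)=-\rho$, and let $c_i\ne0$. If $R$ is large enough, the maximum of $|\sum_ic_ie^{S_k(z_i)}|$ over (\ref{tube}) lies between two positive multiples of $e^{-\lambda\rho}$.
\end{lemma}
\begin{proof}
Each map $k\mapsto e^{S_k(z_i)}$ is a character of the lattice of integer labellings. Distinct characters are linearly independent on some finite set of shifts, so it suffices to show that they are distinct.

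Suppose that $z$ and $z'$ give the same character. The lattice is cut out by the ten conditions $A_{ab}=A_{ba}$, so a rescaling $(z'_{ab},z'_{ba})\to(t_{ab}z'_{ab},t_{ab}^{-1}z'_{ba})$ makes all their brackets equal. Then $z'_{ab}=h_az_{ab}$ with $h_a\in\SL(2,\C)$. The stationary equations can be written as $A_{ab}\tilde z_{ab}=\sum_c\kappa^a_{bc}\,z_{ac}/[z_{ab}|z_{ac}\ra$, and they imply $z'_{ba}=h_az_{ba}$ as well. Hence $h_a=h_b$ for all $a,b$.
\end{proof}

\section{Vector Geometries}

A labelling prescribes at each vertex the Gram matrix of four area vectors,
\be
g^a_{bb}=A_{ab}^2,\qquad g^a_{bc}=A_{ab}A_{ac}-2J_a\kappa^a_{bc},
\ee
whose rows sum to zero. We call $\kappa$ a \emph{twisted geometry} if each $g^a$ is positive semidefinite of rank three, so that it describes a nondegenerate tetrahedron.

\subsection{Area Metrics}

Let $W\subset\R^5$ be the hyperplane of vectors with zero sum. Then $Z=\wedge^2W$ is the space of antisymmetric $5\times5$ matrices with zero row sums. As coordinates on $Z$ we use the six entries with $1\le a<b\le4$. The Cartesian components $p^1,p^2,p^3$ of a vector geometry belong to $Z$.

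A symmetric tensor $G\in\mathrm{Sym}^2Z$ defines five matrices $g^a_{bc}=G_{ab,ac}$. They all vanish for the tensor $\epsilon_{ab,cd}$ which equals $\sgn(abcde)$ for distinct indices, $e$ being the fifth one, and is zero otherwise. The inverse of $\epsilon$ is a multiple of the wedge product on $Z$. The following is the correspondence between twisted geometries and area metrics of Dittrich and Padua-Arg\"uelles \cite{DP}, together with a Jacobian that we need later.

\begin{lemma}\label{coords}
The ten numbers $G_{ab,ab}$, the entries $g_{13},g_{14}$ at each vertex, and $G_{12,34}$ are linear coordinates on $\mathrm{Sym}^2Z$. Their Jacobian with respect to the 21 matrix entries is $\pm16$. In particular the tensors inducing the Gram matrices of $\kappa$ form a line $\ell_\kappa$ parallel to $\epsilon$.
\end{lemma}
\begin{proof}
The change of variables is block triangular. The six diagonal entries are kept. At a vertex $a\ge1$ we have, modulo these,
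\be
g_{11}=2(g_{23}+g_{24}+g_{34}),\qquad g_{13}=-g_{23}-g_{34},\qquad g_{14}=-g_{24}-g_{34},
\ee
which has determinant $\pm2$. Modulo the eighteen entries used so far, the last three coordinates are $G_{12,34}-G_{14,23}$, $G_{13,42}-G_{12,34}$ and $G_{12,34}$.
\end{proof}

Let $\gamma_{ab}$ be the Gram matrix of the five normals of a 4-simplex, scaled so that they sum to zero. The area vectors of the tetrahedron $a$ are proportional to the projections of the other normals onto it. Hence, for the right overall scale of $\gamma$, the line of a Euclidean simplex passes through $(\wedge^2\gamma)_{ab,cd}=\gamma_{ac}\gamma_{bd}-\gamma_{ad}\gamma_{bc}$. That of a Lorentzian simplex with spacelike tetrahedra passes through $-\wedge^2\gamma$.

A \emph{flex} of a vector geometry is a variation $\delta p\in Z\otimes\R^3$ which preserves the five Gram matrices to first order. The geometry is \emph{rigid} if all its flexes are rotations. It is \emph{flat} if
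\be\label{flat}
p_{ab}=v_av_b(x_b-x_a),\qquad\sum_av_a=0,\quad\sum_av_ax_a=0,
\ee
for some nonzero numbers $v_a$ and vectors $x_a\in\R^3$. The count of solutions in the next theorem is due to \cite{BDFGH,BFH}. The rank criterion gives a gauge invariant description of vector geometries, the lack of which is noted in \cite{ES}.

\begin{theorem}\label{classes}
Let $\kappa$ be a twisted geometry. Its vector geometries, up to $\mathrm{O}(3)$, correspond to the tensors of rank three on $\ell_\kappa$. There are at most two. There are two exactly when $\kappa$ is a Euclidean 4-simplex, and none when it is a Lorentzian one. A vector geometry is rigid unless it is flat. A flat one is the only vector geometry for $\kappa$, and its flexes are spanned by the rotations and by
\be\label{flex}
\delta p_{ab}=x_a\times p_{ab}=x_b\times p_{ab}.
\ee
\end{theorem}
\begin{proof}
A vector geometry gives $G=\sum_ip^i\otimes p^i\in\ell_\kappa$. Conversely, a tensor of rank three on $\ell_\kappa$ has a positive definite $3\times3$ block, so it is of this form. Let $E\subset Z$ be the span of the $p^i$ and $K\subset Z^*$ its annihilator.

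If $G'$ is a second such tensor then $G-G'=t\epsilon$ has rank six. Hence $Z=E\oplus E'$, and the summands are orthogonal and definite, with opposite signs, for the wedge product. Every such splitting is the splitting into self-dual and anti-self-dual parts for a Euclidean metric \cite[\S1.1.5]{DK}. Therefore $\frac12(G+G')=\wedge^2\gamma$ with $\gamma$ Euclidean. Conversely the Hodge star has the triple eigenvalues $\pm1$ for Euclidean $\gamma$ and $\pm i$ for Lorentzian $\gamma$. In the first case $\wedge^2\gamma+t\epsilon$ has rank three for two real values of $t$ and rank six otherwise. In the second case it always has rank six.

A flex satisfies $\delta G=t\epsilon$, and it is a rotation exactly when $t=0$. So there is at most one flex modulo rotations and scale. If $t\ne0$ then $\epsilon$ vanishes on $K$, because $\delta G$ does. Then $E$ is isotropic for the wedge product, which excludes a second vector geometry. An isotropic three dimensional subspace of $\wedge^2W$ is either $\wedge^2W'$ for a hyperplane $W'$, or $v\wedge W$ for a vector $v$. In the first case the $p_{ab}$ at each vertex are coplanar, which is excluded. In the second case $v_a=0$ would make the $p_{ab}$ at $a$ parallel. So all $v_a\ne0$, and we obtain (\ref{flat}). Finally (\ref{flex}) is a flex, and it is not a rotation since the $x_a$ are not all equal.
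\end{proof}

\subsection{Flat Simplices}

To a flat vector geometry we associate the number
\be
\sigma=\sum_{a<b}v_av_b\,|x_a\times x_b|^2 .
\ee

\begin{lemma}\label{sphere}
The tetrahedra of a flat vector geometry are those spanned by five points $y_a\in\R^3$. We have $\sigma=0$ if and only if these points lie on a sphere.
\end{lemma}
\begin{proof}
The form $\sum v_a\xi_a\xi'_a$ is nondegenerate on $\{\xi\in\R^5:\sum v_a\xi_a=0\}$ modulo constants, and the components of $x$ are a basis of this space. Let the components of $y$ be the dual basis. Then $\sum_bp_{ab}\otimes y_b=v_a\cdot1$, so $p_{ab}/v_a$ is the gradient of a barycentric coordinate of the tetrahedron $(y_b)_{b\ne a}$. The volume of this tetrahedron is proportional to $|v_a|$, because $v$ is the affine relation among the $y_a$. A dilation of $y$ thus gives the first claim.

If $Q=\sum v_ax_a\otimes x_a$ then $Q^{-1}=\sum v_ay_a\otimes y_a$, and
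\be
\sigma=\tfrac12\big((\mathrm{tr}\,Q)^2-\mathrm{tr}\,Q^2\big)=\det Q\;\mathrm{tr}\,Q^{-1}=\det Q\,\sum_av_a|y_a|^2 .
\ee
The last sum vanishes exactly when $|y|^2$ agrees with an affine function at the five points.
\end{proof}

\section{Semi-Classical Limit}

We will use the saddle point method in the following standard form.

\begin{lemma}\label{saddle}
Let $F(w,\tau)$ and $\phi(w,\tau)$ be holomorphic near $0\in\C^m\times\C^l$. Suppose that $\partial_wF(0)=0$ and that $\re\partial_w^2F(0)$ is negative definite. Let $w(\tau)$ be the nearby stationary point of $F(\cdot,\tau)$. For every small real ball $\mathcal B$ about $0$ we have, uniformly for $\tau$ near $0$,
\be
\int_{\mathcal B}\phi\,e^{\lambda F}\rd w=\left(\frac{2\pi}{\lambda}\right)^{m/2}
e^{\lambda F}\left(\frac{\phi}{\sqrt{\det(-\partial^2_wF)}}+O(\lambda^{-1})\right)\bigg|_{w=w(\tau)} .
\ee
The square root is continued from the positive definite matrices through those with positive definite real part.
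\end{lemma}
\begin{proof}
Translate $\mathcal B$ by $w(\tau)$. For small $\tau$ the boundary term in Stokes' theorem is exponentially smaller than $e^{\lambda F(w(\tau),\tau)}$. On the translated ball $\re F$ has a unique and nondegenerate maximum at the centre, so Laplace's method applies.
\end{proof}

\subsection{The Hessian}

Let $\rd h$ be the normalized Haar form of $\SO(3)$. At a stationary point we denote by $H$ the determinant of $-S''_\kappa$ on the 17 dimensional quotient by the group, in coordinates in which $\rd n/\rd h$ has unit density. At a vector geometry this reduces to a $6\times6$ determinant.

Choose a basis $f_1,f_2,f_3$ of the annihilator $K$ of $p^1,p^2,p^3$, normalized by
\be\label{normK}
\det\big(f_i(q^j)\big)=\det(p^1,p^2,p^3,q^1,q^2,q^3)\quad\text{for all }q^j\in Z.
\ee
Let $B_a$ be a complex symmetric tensor whose Gram matrices vanish, except for the entries
\be
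g_{12}=g_{34}=e_2,\qquad g_{13}=g_{24}=e_3,\qquad g_{14}=g_{23}=e_4
\ee
at the vertex $a$. By Lemma \ref{coords} it exists and is unique modulo $\epsilon$. We define
\be
D(p,e)=\det\big(T(f_i,f_j)\big),\qquad T\in\{\epsilon,B_0,\dots,B_4\},\quad1\le i\le j\le3 .
\ee

\begin{lemma}\label{hessian}
At a real or complex vector geometry for a twisted geometry $\kappa$,
\be
|H|=2^9\pi^{16}\,\frac{\prod_{a<b}A_{ab}}{\prod_aJ_a}\;\frac{|D(p,e)|}{\prod_{a,\,b<c}|[z_{ab}|z_{ac}\ra|}.
\ee
\end{lemma}

We prove this in appendix \ref{appA}. It is convenient to rescale the $e_i$ of each vertex to $\hat e_i=J^{-1}(A_1A_2A_3A_4)^{1/2}e_i$, evaluated on the unit spinors of the tetrahedron. These three complex numbers are the sides of a triangle, with lengths $\sqrt{\kappa_{12}\kappa_{34}}$, $\sqrt{\kappa_{13}\kappa_{24}}$ and $\sqrt{\kappa_{14}\kappa_{23}}$. At a real vector geometry $|[z_{ab}|z_{ac}\ra|=s^a_{bc}$, and the lemma becomes
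\be\label{amp}
\frac{2\nu\,(2\pi)^{19/4}}{\sqrt{|H|}}=\mathcal A_p\equiv\frac{2^{5/4}}{\pi^{13/4}}\,\frac{\prod_aJ_a^{3/4}}{\sqrt{|D(p,\hat e)|}} .
\ee

\subsection{The Three Power Laws}

The phase of a vector geometry is
\be\label{phase}
\Phi_p(k)=\sum_{a,\,b<c}k^a_{bc}\arg[z_{ab}|z_{ac}\ra\pmod{2\pi}.
\ee
This is the imaginary part of the on-shell action, which Freidel and Hnybida rewrite as the twisted action $\sum j_{ab}\xi^{ab}+\sum k^a_{bc}\alpha^a_{bc}$.

Around a flat vector geometry we choose real analytic coordinates $(u,w)\in\R\times\R^{16}$ on $(S^2)^{10}/\SO(3)$. We require that at the origin $\partial_u$ is the flex (\ref{flex}) and the measure has unit density. We put $H'=\det(-\partial_w^2S_\kappa(0))$. We also let $F(u)$ be the stationary value of $S_\kappa(u,w)-S_\kappa(0)$ with respect to complex $w$, and put $\mu=-F^{(4)}(0)/24$.

\begin{theorem}\label{main}
Let $\kappa$ be any twisted geometry and let $k$ satisfy (\ref{tube}). Exactly one of the following holds.
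\begin{enumerate}
\item[(i)] There is no vector geometry. Then $\min U_\kappa>0$, and $\tj_k=O(e^{-c\lambda})$ for every $c<\min U_\kappa$.
\item[(ii)] There are one or two vector geometries up to $\mathrm O(3)$, and they are rigid. Then $D(p,\hat e)\ne0$ for each, and
\be\label{rigidformula}
\tj_k=\lambda^{-19/4}\sum_p\mathcal A_p\cos\big(\Phi_p(k)-\arg\sqrt{H_p}\big)+O(\lambda^{-23/4}).
\ee
\item[(iii)] There is a flat vector geometry whose five points do not lie on a sphere. Then $H'\ne0$, and
\be
\tj_k=\lambda^{-55/12}\;2\nu\,(2\pi)^{21/4}\,\mathrm{Ai}(0)\left(\frac4{|\sigma|}\right)^{1/3}\re\frac{e^{i\Phi_p(k)}}{\sqrt{H'}}+O(\lambda^{-59/12}).
\ee
\item[(iv)] There is a flat vector geometry whose five points lie on a sphere. Then $H'\ne0$, $\re\mu>0$, and
\be
\tj_k=\lambda^{-9/2}\;4\nu\,(2\pi)^{17/4}\,\Gamma(\tfrac54)\,\re\frac{e^{i\Phi_p(k)}}{\mu^{1/4}\sqrt{H'}}+O(\lambda^{-19/4}).
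\ee
\end{enumerate}
In the last three cases the maximum of $|\tj_k|$ over (\ref{tube}) has exactly the stated order, provided $R$ is large enough.
\end{theorem}

\begin{proof}
The alternatives come from Theorem \ref{classes}, and (i) follows from Lemma \ref{bound}. In the other cases each vector geometry gives two free $\SO(3)$ orbits of maxima, those of $p$ and $-p$. They are exchanged by $z\to\check z$, so their contributions are complex conjugate.

Let $\Psi=(\kappa(n)-\kappa,\,C_a)$, restricted to a slice through $p$. Near $p$ we have $\re S_\kappa\le-c|\Psi|^2$ with $c>0$, and the kernel of $\rd\Psi$ consists of the flexes. If $p$ is rigid then $\re S''_\kappa$ is negative definite, so (ii) follows from (\ref{int}), Lemma \ref{saddle} and (\ref{amp}).

Now let $p$ be flat. We first show that
\be\label{quartic}
\re S_\kappa\le-c\,(u^4+|w|^2).
\ee
We have $\Psi=Lw+u^2\Psi_2+o(|w|+u^2)$ with $L$ injective, so it is enough to see that $\Psi_2$ is not in the image of $L$. If it were, there would be a curve $p+u\,\delta p+u^2p''$ in $Z\otimes\R^3$, with $\delta p$ given by (\ref{flex}), which preserves the Gram matrices up to $O(u^3)$. Its tensor would be $G+t(u)\epsilon+O(u^3)$ with $t'(0)\ne0$. Both $G$ and $\epsilon$ vanish on $K$, so the terms of order $u^2$ give $\sum_if(\delta p^i)^2=0$ for all $f\in K$. Then $\delta p^i\in E$, and $t'(0)\epsilon$ has rank at most three. This contradiction proves (\ref{quartic}).

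Next we compute the cubic term. Let $h_a=\exp(-iu\,x_a\cdot\vec\sigma/2)$, and for $a<b$ move the pair $(z_{ab},z_{ba})$ by $h_a$. This curve is tangent to the flex. At the vertex $b$ we may apply $h_b^{-1}$ to all four spinors. The legs $c>b$ then return to their original positions, while for $a<b$
\be
h_b^{-1}h_az_{ba}=\la z_{ba}|h_b^{-1}h_a|z_{ba}\ra\,\big(z_{ba}+O(u^2)\,\tilde z_{ba}\big),
\ee
because $x_a-x_b$ is parallel to $n_{ba}$. Hence $\rd S_\kappa=O(u^2)$ along the curve, so $\partial_u$ lies in the kernel of the full Hessian. Since all $\theta$ vanish at $p$, we also get
\be\label{alongcurve}
S_\kappa(u)-S_\kappa(0)=\sum_{a<b}A_{ab}\ln\la z_{ba}|h_b^{-1}h_a|z_{ba}\ra+O(u^4)
=-\frac i2\sum_{a<b}p_{ab}\cdot\zeta_{ab}+O(u^4).
\ee
Here $h_a^{-1}h_b=\exp(-i\zeta_{ab}\cdot\vec\sigma/2)$, and we used that the part of $\zeta_{ab}$ orthogonal to $n_{ab}$ is $O(u^2)$. The Campbell--Hausdorff formula gives
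\be
\zeta_{ab}=u\,(x_b-x_a)-\frac{u^2}2\,x_a\times x_b+\frac{u^3}{12}\,(x_a+x_b)\times(x_a\times x_b)+O(u^4).
\ee
The linear terms in (\ref{alongcurve}) cancel by closure. By (\ref{flat}) the quadratic terms vanish and the cubic terms add up to $i\sigma u^3/12$. All curves tangent to a given null vector of the Hessian have the same cubic term. Therefore
\be
F(u)=\frac{i\sigma}{12}u^3-\mu u^4+O(u^5).
\ee

By (\ref{quartic}) we may apply Lemma \ref{saddle} to the integral over $w$, with $\tau=u$. Comparing the result with the bound (\ref{quartic}) as $\lambda\to\infty$ shows that $\re F(u)\le-cu^4$ for small real $u$. The contribution of $p$ to the integral in (\ref{int}) is then
\be
\left(\frac{2\pi}\lambda\right)^{8}\frac{e^{i\Phi_p(k)}}{\sqrt{H'}}
\left(\int_{-r}^r\phi(u)\,e^{\lambda F(u)}\rd u+O(\lambda^{-1})\right),
\ee
with $r$ small, $\phi$ holomorphic and $\phi(0)=1$.

If $\sigma=0$ then $\re\mu\ge c$, and rescaling $u$ shows that the last integral is $2\Gamma(\frac54)(\lambda\mu)^{-1/4}+O(\lambda^{-1/2})$. If $\sigma\ne0$ we push the path to $u+i\sgn(\sigma)|u|/\sqrt3$. For small $r$, $\re F$ decreases along the two vertical segments at the ends, so these contribute an exponentially small amount. On the two rays $F=-|\sigma||u|^3/12+O(u^4)$, and the integral is $2\pi\mathrm{Ai}(0)(\lambda|\sigma|/4)^{-1/3}+O(\lambda^{-2/3})$. With Lemma \ref{sphere} this proves (iii) and (iv).

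A complex rotation taking a real basis to real vectors is real. Different $\SO(3)$ orbits of vector geometries thus lie in different $\SL(2,\C)$ orbits, and the last assertion follows from Lemma \ref{sharp}.
\end{proof}

\section{Lorentzian Simplices}

Consider a Lorentzian 4-simplex with spacelike tetrahedra. Their future unit normals $X_a$ are five points of hyperbolic space $\mathbb H^3\subset\R^{1,3}$. The distances $\Theta_{ab}$ between them are the boost angles. The normals satisfy a single relation $\sum v_aX_a=0$, with all $v_a\ne0$. For the right scale of $v$, the area vectors of the tetrahedron $a$ are, up to a common sign,
\be\label{lorentz}
v_av_b\,(X_b-\cosh\Theta_{ab}\,X_a)\in X_a^\perp,\qquad A_{ab}=|v_av_b|\sinh\Theta_{ab}.
\ee
The simplex is of type 1--4 or 2--3 according to the signs of the $v_a$. Its Regge action is
\be
S_L(j)=-\sum_{a<b}\sgn(v_av_b)\,j_{ab}\,\Theta_{ab}.
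\ee

We identify $\C P^1$ with the sphere at infinity of $\mathbb H^3$. Let $z_{ab}$ be the end of the geodesic $X_aX_b$ towards which the vector (\ref{lorentz}) points, so that $z_{ba}$ is the other end. In the rest frame of $X_a$ the four pairs $(z_{ab},z_{ba})$ are antipodal and describe the tetrahedron $a$. Since $\SL(2,\C)$ acts on the $n_{ab}$ by complex rotations, this configuration is a complex vector geometry $p$. We define $\Phi_p$ by (\ref{phase}) and $\mathcal A_p$ by the last expression in (\ref{amp}), computing each triple $\hat e$ in the rest frame of its tetrahedron.

\begin{theorem}\label{tunnel}
For every Lorentzian simplex of type 1--4 we have $D(p,\hat e)\ne0$, and for a constant $\varphi$
\be\label{tunnelformula}
\tj_k=\lambda^{-19/4}\,e^{-S_L(j+\frac12)}\Big(\mathcal A_p\cos\big(\Phi_p(k)-\varphi\big)+O(\lambda^{-1})\Big).
\ee
On the other hand, there is a nonempty open set of simplices of type 2--3 for which $\tj_k$ is exponentially smaller than $e^{-|S_L(j)|}$.
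\end{theorem}

\begin{proof}
We construct a contour on which $\re S_\kappa$ is largest at $p$. Each $X\in\mathbb H^3$ defines a norm $|z|_X^2=\la z|X^0-\vec X\cdot\vec\sigma|z\ra$. If $X'$ is at distance $r$ from $X$, in a direction making an angle $\psi$ with the direction of $z$, then
\be\label{busemann}
|z|^2_{X'}=|z|_X^2\,(\cosh r-\sinh r\cos\psi).
\ee
Moreover $|z_{ab}|_X|z_{ba}|_X=1$ whenever $X$ lies on the geodesic from $z_{ab}$ to $z_{ba}$. By $\SL(2,\C)$ invariance, Lemma \ref{bound} implies that for every $X$
\be\label{boosted}
\sum_{b<c}\kappa^a_{bc}\ln\frac{|[z_{ab}|z_{ac}\ra|}{s^a_{bc}}\le\sum_bA_{ab}\ln|z_{ab}|_X .
\ee

Assume that $v_0<0<v_1,\dots,v_4$, and put $X_0$ at the origin. The contour is parametrized by ten unit vectors $u_a$ and $u_{ab}$, where $1\le a<b\le4$. Let
\be
X'_a=(\cosh\Theta_{0a},\,\sinh\Theta_{0a}\,u_a),
\ee
and let $d_{ab}$ be the distance from $X'_a$ to $X'_b$. We give $z_{a0}$ and $z_{0a}$ the directions $u_a$ and $-u_a$. We take $(z_{ab},z_{ba})$ to be the image of $(u_{ab},-u_{ab})$ under the pure boost from $X_0$ to the midpoint of $X'_aX'_b$. This is a compact, real analytic, $\SO(3)$ equivariant cycle in $Y$. Shrinking the $\Theta_{0a}$ to zero deforms it into the real cycle, so we may use it in (\ref{int}).

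Apply (\ref{boosted}) with $X=X_0$ at the vertex $0$ and $X=X'_a$ at the others. Let $\psi_{ab}$ be the angle at the midpoint between the directions of $z_{ab}$ and $X'_b$. By (\ref{busemann}),
\be\label{oncycle}
\re S_\kappa\le\sum_{1\le a<b}A_{ab}\ln\Big(\cosh\frac{d_{ab}}2+\sinh\frac{d_{ab}}2\cos\psi_{ab}\Big)-\frac12\sum_{a\ge1}A_{0a}\Theta_{0a}.
\ee
Each logarithm is at most $d_{ab}/2$. To control the distances, note that the spatial parts of the $v_aX_a$ add up to zero. Expanding $\cosh d_{ab}=-X'_a\cdot X'_b$ therefore gives
\be
\sum_{1\le a<b}v_av_b\,(\cosh d_{ab}-\cosh\Theta_{ab})=-\frac12\Big|\sum_{a\ge1}v_a\sinh\Theta_{0a}\,u_a\Big|^2\le0 .
\ee
Since $\cosh d-\cosh\Theta\ge(d-\Theta)\sinh\Theta+\frac12(d-\Theta)^2$, it follows from (\ref{lorentz}) that
\be\label{convex}
\sum_{1\le a<b}A_{ab}\,(d_{ab}-\Theta_{ab})\le-\frac12\sum_{1\le a<b}v_av_b\,(d_{ab}-\Theta_{ab})^2 .
\ee
Hence $\re S_\kappa\le-S_L(A/2)$ on the whole contour, and equality requires $d_{ab}=\Theta_{ab}$ and $\psi_{ab}=0$.

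The distances fix the Gram matrix of the $u_a$, which has rank three. These conditions thus define two $\SO(3)$ orbits, those of $p$ and of its image under $z\to\check z$. On them (\ref{boosted}) is an equality, so they are the maxima. A variation which preserves all $d_{ab}$ to first order acts on the $u_a$ as a rotation. Consequently (\ref{oncycle}) and (\ref{convex}) show that the real part of the Hessian along the contour is negative definite modulo rotations.

By Lemma \ref{stat} the two orbits are stationary in $Y$, so Lemma \ref{saddle} applies. The Hessian along the contour is the pullback of the holomorphic one. Hence $H\ne0$, the tangent space of the contour spans that of $Y$ over $\C$, and $p$ contributes $(2\pi/\lambda)^{17/2}e^{S_k(p)}(H^{-1/2}+O(\lambda^{-1}))$ for one of the two square roots. The other orbit contributes the complex conjugate.

At $p$ we have $|z_{ab}|_{X_a}|z_{ba}|_{X_b}=\exp(\frac12\sgn(v_av_b)\Theta_{ab})$, so $|e^{S_k(p)}|=e^{-S_L(j)}$. Let $\Xi$ be the product of these ten factors. Compared with the real case, the product of brackets in Lemma \ref{hessian} gains a factor $\Xi^3$ and $|D(p,e)|$ gains a factor $\Xi$. Thus $|H|^{-1/2}$ gains $\Xi$, which shifts each spin by $\frac12$. This proves (\ref{tunnelformula}).

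For the second claim take the two points $(\cosh r,0,0,\pm\sinh r)$ with $v=-3\cosh t$, and the three points $(\cosh t,\sinh t\cos\frac{2\pi m}3,\sinh t\sin\frac{2\pi m}3,0)$ with $v=2\cosh r$. For all $r,t>0$ they define a simplex of type 2--3. Its angles are $2r$, $\Theta'$ and $\Theta''$, where $\cosh\Theta'=1+\frac32\sinh^2t$ and $\cosh\Theta''=\cosh r\cosh t$. With $\eta(\Theta)=\Theta\sinh\Theta$ we find
\begin{align}
-2S_L(A/2)&=9\cosh^2\!t\;\eta(2r)+12\cosh^2\!r\;\eta(\Theta')-36\cosh r\cosh t\;\eta(\Theta'')\nonumber\\
&=12r^2t^2-3t^4+O\big((r^2+t^2)^3\big).
\end{align}
This changes sign, so $S_L$ vanishes on some simplex of the family. By Theorem \ref{classes} that simplex has $\min U_\kappa>0$. By continuity $|S_L(A/2)|<\min U_\kappa$ for all nearby simplices, and Theorem \ref{main}(i) gives the claim.
\end{proof}

The order in (\ref{tunnelformula}) is attained, by Lemma \ref{sharp}, since the two orbits have real tetrahedra of opposite orientations at the vertex $0$.

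The contour is not tied to the discrete basis. Any intertwiner of unit norm is bounded by $\prod_b|z_b|_X^{2j_b}/\sqrt{(2j_b)!}$ for every $X$, and this can replace (\ref{boosted}). If the ten spins are those of Theorem \ref{tunnel} for type 1--4, the contraction of \emph{any} five unit intertwiners is therefore $O(\lambda^{10}e^{-S_L(j)})$. This applies in particular to all 15j symbols with these ten spins.

\section{Generic Twisted Geometries}

The labels which admit a vector geometry have codimension five, so for most labels the twisted action has no real stationary point. Its analytic continuation nevertheless governs the symbol. Complex stationary points have been used for spin foams in \cite{HHLQ}, and the method of descending cycles goes back to \cite{Pham}. As in \cite{BMP}, the main issue is to exclude contributions from infinity.

\begin{theorem}\label{generic}
There is a proper algebraic subset of $\Lambda$ such that the following holds for every positive $\kappa$ outside it. The action $S_\kappa$ has finitely many stationary orbits in $Y^\circ$, all nondegenerate. Either $\tj_k=0$ in (\ref{tube}) for all large $\lambda$, or there are distinct stationary orbits $z_1,\dots,z_r$, with $r\ge1$ and a common value $\re S_\kappa(z_i)=-\rho$, and nonzero integers $m_i$ such that
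\be\label{thimbles}
\tj_k=\nu\left(\frac{2\pi}\lambda\right)^{19/4}\left(\sum_{i=1}^rm_i\,\frac{e^{S_k(z_i)}}{\sqrt{H_i}}+O\big(\lambda^{-1}e^{-\lambda\rho}\big)\right).
\ee
For large $R$ the maximum of $|\tj_k|$ over (\ref{tube}) then has exact order $\lambda^{-19/4}e^{-\lambda\rho}$.

Let $\kappa_0$ be as in Theorem \ref{main}(ii), or a simplex of type 1--4. Then (\ref{thimbles}) holds for all $\kappa$ in a neighbourhood of $\kappa_0$ in $\Lambda$, generic or not. The $z_i$ are those with the largest $\re S_\kappa$ among the continuations of the orbits contributing at $\kappa_0$. With the square roots continued as well, all $m_i=1$.
\end{theorem}

The second part follows from Lemma \ref{saddle} with $\tau=\kappa-\kappa_0$, applied on the contour used for $\kappa_0$. The rest of the contour stays exponentially negligible, since there $\re S_\kappa\le(1-\eta)\re S_{\kappa_0}+O(\eta)$ with $\eta=O(|\tau|)$. The first part is proved in appendix \ref{appB}.

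\section{Discussion}

We have determined the leading term of the 20j symbol at every twisted geometry where it is not exponentially small. The action of \cite{FH} is its phase on the vector geometries, which are singled out by a rank condition on the area metric. The only degenerate stationary points among these are the flat 4-simplices. They enhance the symbol by $\lambda^{1/6}$, or by $\lambda^{1/4}$ when they are inscribed in a sphere. Our arguments do not use the relation between the asymptotics of the 20j and 15j symbols proposed in \cite{FH}.

In the suppressed region the analogy with three dimensions holds only in part. Simplices of type 1--4 obey a tunnelling formula like that of Ponzano and Regge, including the shift of the spins by one half. For type 2--3 the Regge action can vanish while the symbol still decays exponentially.

Two questions remain open. We have not computed the integers $m_i$ far from the vector geometries and the simplices of type 1--4. In particular we do not know the true exponent for a general simplex of type 2--3. We have also not classified the power laws which occur when some of the five tetrahedra are degenerate.

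\appendix

\section{Proof of Lemma \ref{hessian}}\label{appA}

All identities between volume forms below hold up to a factor of modulus one. Let $P$ be the product of the thirty brackets and let $T$ be the tangent space of $Y$ at the vector geometry.

The Hessian is the map $T\to T^*$ with components $\rd\theta_{ab}$. By Lemma \ref{stat} there are linear coordinates $(C_a,\chi_a)$ on $T^*$ in which its components are $(\rd C_a,\rd\chi_a)$. The volume form on $T^*$ dual to $\rd n$ is
\be
(2\pi)^{10}\prod_{a\ne b}\rd\theta_{ab}=\pi^{10}P^{-1}\prod_a\rd^3C_a\,\rd\chi_a .
\ee
By (\ref{Ctheta}) a covector takes the value $\frac i2\,\omega\cdot\sum_aC_a$ on the infinitesimal rotation $\omega$. Since $\rd h=\rd^3\omega/8\pi^2$, the form dual to $\rd h$ is $\pi^2\,\rd^3(\sum_aC_a)$. Passing to the quotient we get
\be
H=\frac{\pi^8}{P}\;\frac{\rd^3C_1\cdots\rd^3C_4\;\rd\chi_0\cdots\rd\chi_4}{\rd n/\rd h}.
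\ee

Now let the lengths of the $p_{ab}$ vary. For one edge $\rd^3p=2\pi A\,\rd(p\cdot p)\,\rd n$. The product of the ten forms $\rd^3p_{ab}$ equals $\rd^3C_1\cdots\rd^3C_4\,\rd^{18}p$, where $\rd^{18}p$ is the coordinate form on $Z\otimes\C^3$. At fixed lengths $2J\,\rd\chi=e_4\,\rd g_{13}-e_3\,\rd g_{14}$ at each vertex, because $\delta=0$ at a vector geometry. Therefore
\be\label{Hjac}
H=\frac{\pi^8}{P}\,\prod_{a<b}(2\pi A_{ab})\,\prod_a(2J_a)^{-1}\;\Delta .
\ee
Here $\Delta$ is the Jacobian, with respect to $\rd^{18}p/\rd h$, of fifteen linear functions of $G=\sum p^i\otimes p^i$. They are the ten $G_{ab,ab}$ and the five $e_4g_{13}-e_3g_{14}$, with the $e_i$ held fixed.

Complete the $p^i$ to a basis of determinant one by vectors $q^j$ dual to the $f_j$, which is possible by (\ref{normK}). Write $\delta p^i=\sum_j(\mathsf M_{ij}p^j+\mathsf N_{ij}q^j)$. In this basis $\delta G$ has the blocks $\mathsf M+\mathsf M^t$, $\mathsf N$ and $0$, while the antisymmetric part of $\mathsf M$ is the rotation $\omega$. We have $\rd^9\mathsf M=\frac18\,\rd^6(\mathsf M+\mathsf M^t)\,\rd^3\omega$. Hence $\rd^{18}p/\rd h$ is $\pi^2$ times the coordinate form of the fifteen entries in the first two blocks.

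The remaining six entries are the $G(f_i,f_j)$. Thus $\pi^2\Delta$ is the determinant, on $\mathrm{Sym}^2Z$, of our fifteen functions together with these six. We compute it in the coordinates of Lemma \ref{coords}, which costs a factor 16. The common kernel of the fifteen functions is spanned by $\epsilon,B_0,\dots,B_4$. No further factor arises, since $\epsilon_{12,34}=\pm1$ and the form $e_4\rd g_{13}-e_3\rd g_{14}$ is, up to sign, the contraction of $\rd g_{13}\wedge\rd g_{14}$ with $B_a$. Therefore $\pi^2\Delta=16\,D(p,e)$, and (\ref{Hjac}) gives the lemma. \qed

\section{Proof of Theorem \ref{generic}}\label{appB}

Fixing the three points $z_{01},z_{02},z_{03}$ identifies $\mathcal M=Y^\circ/\SL(2,\C)$ with an open subset of $(\C P^1)^{17}$. We apply Morse theory to $\mathcal F=\re S_\kappa$ on $\mathcal M$.

\emph{Nondegeneracy.} Consider the pairs $(z,\kappa)$ with $z\in Y^\circ$ stationary for a complex labelling $\kappa$ having $A_{ab},J_a\ne0$. By Lemma \ref{stat} and the identity $\sum_aC_a=0$, they are cut out by the seventeen equations $C_1=\dots=C_4=0$ and $\chi_0=\dots=\chi_4=0$. These have independent differentials. Indeed the $p_{ab}=A_{ab}n_{ab}$ can be varied freely, and varying $\kappa^a$ at fixed areas changes $\chi_a$ alone. The pairs thus form a smooth variety of dimension 23, whose tangent space is given by $\rd\theta=0$.

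By the algebraic form of Sard's theorem, all $\kappa$ outside a proper algebraic subset are regular values of the projection to $\kappa$. For these the kernel of the Hessian at any stationary point has dimension three. Hence all critical points of $\mathcal F$ on $\mathcal M$ are nondegenerate, of index 17.

\emph{Weights.} Join the twenty points $z_{ab}$ by forty links. The link $\{z_{ab},z_{ac}\}$ has weight $\kappa^a_{bc}$, and the link $\{z_{ab},z_{ba}\}$ has weight $-A_{ab}$. The weights at each point add up to zero. It follows that $\mathcal F=\sum_l\omega_l\ln\delta_l+\mathrm{const}$, where $\omega_l$ is the weight of the link $l$ and $\delta_l$ is the chordal distance between its ends. It also follows that the total weight $\omega_I$ of the links inside a set $I$ of points equals $\omega_{I^c}$.

We claim that $\omega_I$ is a nonzero linear form on $\Lambda$ whenever both $I$ and $I^c$ contain a link. If $I$ contains exactly two of the four points of some tetrahedron $a$, then $\omega_I$ changes when $\kappa^a$ is varied at fixed areas. Otherwise $\omega_I$ depends only on the ten areas, and a tetrahedron with at least three points in $I$ contributes $J_a$ or $J_a-A_{ab}$. If $a$ is such a tetrahedron and $b$ is not, the coefficient of $A_{ab}$ is half an odd integer. In the remaining case one of $I$, $I^c$ has at most one point in each tetrahedron, and $-\omega_I$ is a nonempty sum of areas. This proves the claim. We add the finitely many hyperplanes $\omega_I=0$ to the excluded set.

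\emph{Behaviour at infinity.} Give $\mathcal M$ the complete metric obtained by adding $\sum_l(\rd\ln\delta_l)^2$ to the round metric. At a boundary point of $\mathcal M$ in $(\C P^1)^{17}$, some maximal set $I$ of coincident points contains a link. It contains at most one of the three fixed points, so $I^c$ contains a link too.

Let $V$ be the vector field which dilates the points of $I$ about their common limit, in an affine coordinate, and leaves the other points at rest. As we approach the boundary point, $V(\ln\delta_l)$ tends to $1$ for the links inside $I$ and to $0$ for all others. So $V$ has bounded length and $V(\mathcal F)\to\omega_I\ne0$. By compactness of the boundary, $|\rd\mathcal F|$ is bounded away from zero outside a compact subset of $\mathcal M$.

Thus there are finitely many critical points, and $\mathcal F$ satisfies the Palais--Smale condition. Under this condition, on a complete manifold, the sublevel sets $\mathcal M_t=\{\mathcal F\le t\}$ change their homotopy type only at critical values. There one descending disc is attached for each nondegenerate critical point \cite{Palais}.

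\emph{The contour.} Let $-L$ be below all critical values and regular for $\mathcal F$ on the real cycle. The part of the real cycle where $\mathcal F\ge-L$, divided by $\SO(3)$, defines a class in $H_{17}(\mathcal M,\mathcal M_{-L};\mathbb Z)$. The rest contributes $O(e^{-\lambda L})$ to the integral in (\ref{int}). The form $e^{S_k}\rd n/\rd h$ is closed on $\mathcal M$.

Suppose that the class vanishes for arbitrarily large $L$. By Stokes' theorem the symbol then decays faster than any exponential. The integral in (\ref{def}) is an integer, because its generating function is the inverse square of a polynomial with integer coefficients and constant term one \cite{FHexact,FH}. The prefactor in (\ref{def}) is at least $\prod_a((J_a+1)6^{J_a})^{-1/2}$, with $J_a$ computed from $k$. So the symbol vanishes for large $\lambda$.

Otherwise fix a large $L$ for which the class is nonzero, and let $\eta>0$ be smaller than the gaps between $-L$ and the distinct critical values. Let $-\rho$ be the lowest critical value such that the class comes from $H_{17}(\mathcal M_{-\rho+\eta},\mathcal M_{-L})$. By minimality and exactness, a preimage has nonzero image in $H_{17}(\mathcal M_{-\rho+\eta},\mathcal M_{-\rho-\eta})$. This group is freely generated by the descending discs at height $-\rho$. The contour is therefore homologous to a nonzero integer combination of these discs, plus a compact chain in $\mathcal M_{-\rho-\eta}$.

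In holomorphic Morse coordinates each disc is a real ball on which $S_\kappa=S_\kappa(z_i)-|w|^2$. Lemma \ref{saddle} now gives (\ref{thimbles}), and Lemma \ref{sharp} gives the exact order. \qed

\begin{thebibliography}{99}

\bibitem{PR} G. Ponzano and T. Regge, \emph{Semiclassical limit of Racah coefficients}, in Spectroscopic and Group Theoretical Methods in Physics (North-Holland, 1968).

\bibitem{Roberts} J. Roberts, \emph{Classical 6j-symbols and the tetrahedron}, Geom. Topol. {\bf 3}, 21 (1999).

\bibitem{DHRV} P. Don\`a, H. M. Haggard, C. Rovelli and F. Vidotto, \emph{Tunneling of quantum geometries in spinfoams}, arXiv:2402.09038.

\bibitem{FH} L. Freidel and J. Hnybida, \emph{A discrete and coherent basis of intertwiners}, arXiv:1305.3326.

\bibitem{Hnybida} J. Hnybida, \emph{Generating functionals for spin foam amplitudes}, arXiv:1411.2049.

\bibitem{FS} L. Freidel and S. Speziale, \emph{Twisted geometries: a geometric parametrisation of SU(2) phase space}, arXiv:1001.2748.

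\bibitem{LS} E. R. Livine and S. Speziale, \emph{A new spinfoam vertex for quantum gravity}, arXiv:0705.0674.

\bibitem{BFH} J. W. Barrett, W. J. Fairbairn and F. Hellmann, \emph{Quantum gravity asymptotics from the SU(2) 15j symbol}, arXiv:0912.4907.

\bibitem{BS} J. W. Barrett and C. M. Steele, \emph{Asymptotics of relativistic spin networks}, arXiv:gr-qc/0209023.

\bibitem{BDFGH} J. W. Barrett, R. J. Dowdall, W. J. Fairbairn, H. Gomes and F. Hellmann, \emph{Asymptotic analysis of the EPRL four-simplex amplitude}, arXiv:0902.1170.

\bibitem{DFSS} P. Don\`a, M. Fanizza, G. Sarno and S. Speziale, \emph{SU(2) graph invariants, Regge actions and polytopes}, arXiv:1708.01727.

\bibitem{KS} W. Kami\'nski and H. Sahlmann, \emph{The hessian in spin foam models}, arXiv:1906.05258.

\bibitem{ASS} S. K. Asante, J. D. Sim\~ao and S. Steinhaus, \emph{Spin-foams as semi-classical vertices: gluing constraints and a hybrid algorithm}, arXiv:2206.13540.

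\bibitem{GV} S. Garoufalidis and R. van der Veen, \emph{Asymptotics of classical spin networks}, Geom. Topol. {\bf 17}, 1 (2013).

\bibitem{CM} F. Costantino and J. March\'e, \emph{Generating series and asymptotics of classical spin networks}, arXiv:1103.5644.

\bibitem{HL} H. M. Haggard and R. G. Littlejohn, \emph{Asymptotics of the Wigner 9j symbol}, arXiv:0912.5384.

\bibitem{DP} B. Dittrich and J. Padua-Arg\"uelles, \emph{Twisted geometries are area-metric geometries}, arXiv:2302.11586.

\bibitem{ES} J. Engle and S. Speziale, \emph{Spinfoams: foundations}, arXiv:2310.20147.

\bibitem{DK} S. K. Donaldson and P. B. Kronheimer, \emph{The Geometry of Four-Manifolds} (Oxford University Press, 1990).

\bibitem{HHLQ} M. Han, Z. Huang, H. Liu and D. Qu, \emph{Complex critical points and curved geometries in four-dimensional Lorentzian spinfoam quantum gravity}, arXiv:2110.10670.

\bibitem{Pham} F. Pham, \emph{Vanishing homologies and the $n$ variable saddlepoint method}, Proc. Sympos. Pure Math. {\bf 40}, Part 2, 319 (1983).

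\bibitem{BMP} Y. Baryshnikov, S. Melczer and R. Pemantle, \emph{Stationary points at infinity for analytic combinatorics}, Found. Comput. Math. {\bf 22}, 1631 (2022).

\bibitem{Palais} R. S. Palais, \emph{Morse theory on Hilbert manifolds}, Topology {\bf 2}, 299 (1963).

\bibitem{FHexact} L. Freidel and J. Hnybida, \emph{On the exact evaluation of spin networks}, arXiv:1201.3613.

\end{thebibliography}

\end{document}
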